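\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\GGG}{\mathscr{G}^{\scriptscriptstyle\#}}
\newcommand{\src}{\mathrm{s}}
\newcommand{\trg}{\mathrm{t}}
\newcommand{\germ}{\mathrm{germ}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ci}{C^{\infty}}
\newcommand{\Cc}{C^{\infty}_{c}}
\newcommand{\Univ}{\mathcal{U}}
\newcommand{\Lt}{\mathrm{L}}
\newcommand{\Rt}{\mathrm{R}}
\newcommand{\Conj}{\mathrm{C}}
\newcommand{\Ad}{\mathrm{Ad}}

\title[Local bisections and transversal distributions]
{Local bisections and transversal distributions:
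a short proof of a theorem of Kali\v{s}nik and Mr\v{c}un}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kali\v{s}nik and Mr\v{c}un represented the convolution bialgebra of a
Hausdorff paracompact Lie groupoid by transversal distributions and
determined the kernel of this representation. We give a short,
self-contained proof of their theorem. Multiplicativity is obtained by
evaluating at the unit arrows. The kernel is obtained by regrouping a
finite sum, with no analysis of how local bisections intersect.
\end{abstract}

\maketitle

\section{Introduction}

On a Lie group $K$ with Lie algebra $\fk$, a distribution supported at
one point is a translate of a unique element of the enveloping algebra
$\Univ(\fk)$, and distributions supported at different points cannot
cancel. These two facts underlie the Cartier-Gabriel decomposition,
which identifies the algebra of finitely supported distributions on $K$
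with the twisted tensor product $K\ltimes\Univ(\fk)$~\cite{Car07}.

Kali\v{s}nik and Mr\v{c}un~\cite{KM} extended this picture to a
Hausdorff paracompact Lie groupoid $\GG$ with Lie algebroid $\fg$. The
twisted tensor product is replaced by the convolution bialgebra
$\Cc(\GGG,\fg)$, whose elements assign germs of elements of
$\Univ(\fg)$ to germs of local bisections of $\GG$. Their main result
\cite[Theorem~4.6]{KM} says that the natural map
\[ \Phi:\Cc(\GGG,\fg)\to\cE'_{\trg}(\GG) \]
to the $\trg$-transversal distributions is a homomorphism of algebras,
and that $\Phi(a)=0$ exactly when the germ
\[ \sigma_a(g)=\sum_{e}e^{-1}\cdot a(e) \]
vanishes for every arrow $g$. Here $e$ runs over the germs of local
bisections at $g$.

The difficulty is that testing $\Phi(a)$ at $g$ detects only the
\emph{value} of the germ $\sigma_a(g)$, while the bisections through
$g$ may separate and meet again arbitrarily close to $g$. The proof
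in~\cite{KM}, the only one we know of, first passes from values to
germs at the arrows where all the relevant bisections have the same
germ. It then uses a semicontinuous counting function to show that this
situation is generic, and concludes by density and continuity. (The
later paper~\cite{Kal23} works with constant sections of a trivial
bundle. These are disjoint, so the difficulty does not arise.)

In this paper we add up the values first and pass to germs last. Over
a point $z$ near the source of $g$, the bisections through $g$ which
occur in $a$ pick out a finite set $S_z$ of arrows. The germs
$\sum_{h\in S_z}\sigma_a(h)$ all come from a single representative $v$
of $\sigma_a(g)$, however $S_z$ varies with $z$. If every
$\sigma_a(h)$ has value zero, then $v$ has value zero at every point,
and so $\sigma_a(g)=0$. The element $v$ and the testing at a single
arrow both appear in~\cite{KM}. Our contribution is the change of order,
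which makes the generic case, the counting and the density argument
unnecessary.

Sections~\ref{sec:prelim} and~\ref{sec:conv} contain the definitions,
and the whole proof is in Section~\ref{sec:rep}. There we also shorten
the proof of multiplicativity by writing $\Phi$ in terms of right
translations. This follows the view of transversal distributions as
invariant operators taken by Lescure, Manchon and Vassout~\cite{LMV}.
Two known facts about invariant differential operators are needed, and
we prove both in a few lines. No result of~\cite{KM} is assumed.

\section{Preliminaries}\label{sec:prelim}

We fix a Hausdorff paracompact Lie groupoid $\GG$ over a manifold $M$,
with source $\src$, target $\trg$ and unit arrows $1_x$. All functions
are real. Our conventions are those of~\cite{KM}; for background
see~\cite{MM03}.

\subsection{Local bisections}
For a point or a subset $V$ of $M$ put $\GG(V,-)=\src^{-1}(V)$ and
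$\GG(-,V)=\trg^{-1}(V)$, and let $\GG(V,V)$ be their intersection. An
arrow $g$ gives the diffeomorphism
$\Lt_g:\GG(-,\src(g))\to\GG(-,\trg(g))$, $h\mapsto gh$.

A \emph{local bisection} is a submanifold $E\subset\GG$ which both
$\src$ and $\trg$ map diffeomorphically onto open subsets of $M$. We put
\[ \alpha_E=(\src|_E)^{-1},\qquad \beta_E=(\trg|_E)^{-1},\qquad
   \tau_E=\trg\circ\alpha_E . \]
Local bisections are multiplied and inverted arrow by arrow. Their germs
$\germ_g(E)$, $g\in E$, form an \'etale groupoid $\GGG$ over $M$, and
$\theta(\germ_g(E))=g$ defines a homomorphism $\theta:\GGG\to\GG$
over $M$.

\subsection{The enveloping algebra and its germs}
The Lie algebroid $\fg$ of $\GG$ has as its fibre at $x$ the tangent
space of $\GG(-,x)$ at $1_x$. Its anchor is the restriction of $d\src$.
A section $X\in\Gamma\fg$ extends to a left invariant vector field
$\bar X$ tangent to the $\trg$-fibres, and the bracket of sections is
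the bracket of these vector fields.

The \emph{enveloping algebra} $\Univ(\fg)$ is the unital $\RR$-algebra
generated by the unital algebra $\Ci(M)$ and the vector space
$\Gamma\fg$, subject to the relations
\begin{equation}\label{eq:rel}
 f\cdot X=fX,\qquad X\cdot f-f\cdot X=X(f),\qquad
 X\cdot Y-Y\cdot X=[X,Y]
\end{equation}
(see~\cite{Rin63}). Let $N_x\subset\Ci(M)$ consist of the functions
vanishing near $x$. Since $X(N_x)\subset N_x$, the right ideal
$N_x\Univ(\fg)$ is two-sided. The \emph{germ} $u_x$ of
$u\in\Univ(\fg)$ is its class in the algebra
\[ \Univ(\fg)_x=\Univ(\fg)/N_x\Univ(\fg). \]
The sections vanishing near $x$ are those in $N_x\Gamma\fg$, so taking
this quotient amounts to replacing the generators in~\eqref{eq:rel} by
their germs at $x$. In particular $\Univ(\fg|_V)_x=\Univ(\fg)_x$ for
every open $V\ni x$. The \emph{support}
$\supp(u)=\{x\,;\,u_x\neq0\}$ is closed, because an element of
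$N_x\Univ(\fg)$ lies in $N_z\Univ(\fg)$ for all $z$ near $x$.

\subsection{Transversal distributions}
Make $\Ci(\GG)$ into a $\Cc(M)$-module by pulling back along $\trg$. A
\emph{$\trg$-transversal distribution} is a $\Cc(M)$-linear map
$T:\Ci(\GG)\to\Cc(M)$ which is continuous in the usual topologies. It
has the form
\[ T(F)(x)=T|_x(F|_{\GG(-,x)}) \]
for unique compactly supported distributions $T|_x$ on the fibres
$\GG(-,x)$. These maps $T$ form an algebra $\cE'_{\trg}(\GG)$
(see~\cite{LMV}) with the product
\begin{equation}\label{eq:ast}
 (T'\ast T)(F)=T'(H),\qquad\text{where } H(g)=T|_{\src(g)}(F\circ\Lt_g).
\end{equation}

\section{The convolution algebra}\label{sec:conv}

This section recalls the algebra introduced in~\cite{KM}. Its coalgebra
structure does not enter the theorem, so we leave it out.

\subsection{The adjoint action}
A local bisection $E$ defines three diffeomorphisms:
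\begin{align*}
 \Lt_E&:\GG(-,\src(E))\to\GG(-,\trg(E)), &
   h&\mapsto\alpha_E(\trg(h))\,h,\\
 \Rt_E&:\GG(\trg(E),-)\to\GG(\src(E),-), &
   h&\mapsto h\,\beta_E(\src(h)),\\
 \Conj_E&:\GG(\src(E),\src(E))\to\GG(\trg(E),\trg(E)), &
   h&\mapsto\alpha_E(\trg(h))\,h\,\alpha_E(\src(h))^{-1}.
\end{align*}
Wherever both sides are defined, associativity gives
\begin{equation}\label{eq:assoc}
 \Rt_E\circ\Conj_E=\Lt_E,\qquad
 \Lt_g\circ\Rt_E=\Rt_E\circ\Lt_g,\qquad
 \Rt_E\circ\Rt_{E'}=\Rt_{E'E}.
\end{equation}
The map $\Conj_E$ is an isomorphism of Lie groupoids over $\tau_E$. Its
derivative is therefore an isomorphism of Lie algebroids, and induces an
isomorphism of algebras
\[ \Ad_E:\Univ(\fg|_{\src(E)})\to\Univ(\fg|_{\trg(E)}). \]
For $g\in E$, the resulting isomorphism
$\Univ(\fg)_{\src(g)}\to\Univ(\fg)_{\trg(g)}$ depends only on
$e=\germ_g(E)$, and is written $w\mapsto e\cdot w$. Since
$\Conj_{E'}\circ\Conj_E=\Conj_{E'E}$, this is an action of $\GGG$, the
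\emph{adjoint action}.

\subsection{The convolution product}
For a local bisection $E$ and a compactly supported
$u\in\Univ(\fg|_{\trg(E)})$, let $\langle u,E\rangle$ be the function on
$\GGG$ which sends $\germ_g(E)$ to $u_{\trg(g)}$ for $g\in E$, and is
zero elsewhere. (One may equally take $u\in\Univ(\fg)$ with compact
support in $\trg(E)$, as in~\cite{KM}. To extend $u$ by zero, choose
$\eta\in\Cc(\trg(E))$ equal to $1$ near $\supp(u)$, replace the
generators in $u$ by global ones which agree with them near
$\supp(\eta)$, and multiply by $\eta$.)

The space $\Cc(\GGG,\fg)$ consists of the finite sums of such functions,
and its product is
\[ (a'a)(e'')=\sum_{e''=e'e}a'(e')\,(e'\cdot a(e)). \]
An arrow of $E'E$ factors uniquely as $g'g$ with $g'\in E'$ and
$g\in E$, so
\begin{equation}\label{eq:prod}
 \langle u',E'\rangle\langle u,E\rangle
 =\langle u'\,\Ad_{E'}(u),E'E\rangle .
\end{equation}
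On the right, $u$ is restricted to $\src(E')\cap\trg(E)$ and $u'$ to
$\trg(E'E)$. The support of $u'\,\Ad_{E'}(u)$ lies in the compact set
$\tau_{E'}\big(\tau_{E'}^{-1}(\supp(u'))\cap\supp(u)\big)$.

\section{Representation by transversal distributions}\label{sec:rep}

\subsection{Invariant operators and their values}
Let $f\in\Ci(M)$ act on functions on $\GG$ by multiplication with
$f\circ\src$, and let $X\in\Gamma\fg$ act by $\bar X$. These operators
are local and satisfy~\eqref{eq:rel}. Hence $\Univ(\fg|_V)$ acts on
smooth functions on $\GG(V,-)$, and $\Univ(\fg)_x$ acts on germs of
smooth functions at any arrow with source $x$. Both actions are written
$u[F]$. The generators act along the $\trg$-fibres and are left
invariant, so the same holds for every $u$:
\begin{equation}\label{eq:inv}
 u[F\circ\Lt_g]=u[F]\circ\Lt_g .
\end{equation}

The first fact we need is a local form of \cite[Proposition~4.2]{KM}.

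\begin{prop}\label{prop:right}
Let $e=\germ_g(E)$ and $w\in\Univ(\fg)_{\src(g)}$, and let $F$ be the
germ of a smooth function at $g$. Then
\[ w[F]\circ\Rt_E=(e\cdot w)[F\circ\Rt_E] \]
as germs at $1_{\trg(g)}$.
\end{prop}

\begin{proof}
For every germ $H$ at $1_{\trg(g)}$ we have
$(e\cdot w)[H]\circ\Conj_E=w[H\circ\Conj_E]$. Indeed, this holds for the
generators because $\Conj_E$ is an isomorphism of Lie groupoids. On each
$\trg$-fibre $\Lt_E$ is a left translation, so \eqref{eq:assoc} and
\eqref{eq:inv} give
\[ (e\cdot w)[F\circ\Rt_E]\circ\Conj_E
   =w[F\circ\Lt_E]=w[F]\circ\Lt_E
   =w[F]\circ\Rt_E\circ\Conj_E. \qedhere \]
\end{proof}

The \emph{value} of a germ $w\in\Univ(\fg)_x$ is the distribution
\[ \ev(w):F\mapsto w[F](1_x) \]
on $\GG(-,x)$. It is linear in $w$ and has support in $\{1_x\}$. The
second fact is that values determine germs. This is the faithfulness of
the action of $\Univ(\fg)$, due to Nistor, Weinstein and
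Xu~\cite{NWX}; we include the usual argument with leading terms.

\begin{prop}\label{prop:values}
Let $V\subset M$ be open and $v\in\Univ(\fg|_V)$. If $\ev(v_z)=0$ for
all $z\in V$, then $v_z=0$ for all $z\in V$.
\end{prop}

\begin{proof}
The claim is local, so assume that $\fg|_V$ has a frame
$X_1,\dots,X_r$. By~\eqref{eq:rel}, the factors in a product of
generators can be reordered at the cost of terms with fewer sections.
Thus $v$ is a finite sum
$\sum_\gamma f_\gamma X_1^{\gamma_1}\cdots X_r^{\gamma_r}$ with
$f_\gamma\in\Ci(V)$. Suppose that $f_\gamma(z)\neq0$, with $|\gamma|$
maximal for this $z$. Take coordinates $\xi_1,\dots,\xi_r$ on
$\GG(-,z)$, centred at $1_z$, with $d\xi_k(X_j(z))=\delta_{jk}$. The
Leibniz rule gives $\ev(v_z)(\xi^\gamma)=\gamma!\,f_\gamma(z)\neq0$, a
contradiction.
\end{proof}

\subsection{The representation and its kernel}
For $a\in\Cc(\GGG,\fg)$ and $g\in\GG$ put
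\[ \sigma_a(g)=\sum_{e\in\theta^{-1}(g)}e^{-1}\cdot a(e)
   \;\in\;\Univ(\fg)_{\src(g)} . \]
The map $\Phi$ of~\cite{KM} is defined, for $F\in\Ci(\GG)$ and
$x\in M$, by the finite sum
\begin{equation}\label{eq:Phi}
 \Phi(a)(F)(x)
 =\sum_{e\in\GGG(-,x)}(e^{-1}\cdot a(e))[F](\theta(e))
 =\sum_{g\in\GG(-,x)}\sigma_a(g)[F](g).
\end{equation}
For $a=\langle u,E\rangle$ this vanishes if $x\notin\supp(u)$. If
$x\in\trg(E)$, only the germ $e$ of $E$ at $\beta_E(x)=\Rt_E(1_x)$
contributes, and Proposition~\ref{prop:right} with $w=e^{-1}\cdot u_x$
gives
\begin{equation}\label{eq:unit}
 \Phi(\langle u,E\rangle)(F)(x)=u[F\circ\Rt_E](1_x).
\end{equation}
So $\Phi(\langle u,E\rangle)(F)$ is a smooth function, supported in the
fixed compact set $\supp(u)$, which depends continuously on $F$. It is
$\Cc(M)$-linear in $F$ because $\Rt_E$ and $u$ act along the
$\trg$-fibres. Hence $\Phi$ is a linear map into $\cE'_{\trg}(\GG)$.

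\begin{theo}[Kali\v{s}nik and Mr\v{c}un]
For every Hausdorff paracompact Lie groupoid $\GG$ with Lie algebroid
$\fg$, the following hold.
\begin{enumerate}
\item[(i)] The map $\Phi:\Cc(\GGG,\fg)\to\cE'_{\trg}(\GG)$ is an algebra
homomorphism.
\item[(ii)] Its kernel consists of the elements $a$ with
$\sigma_a(g)=0$ for all $g\in\GG$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) By linearity we may take $a=\langle u,E\rangle$ and
$a'=\langle u',E'\rangle$. Let $F\in\Ci(\GG)$, and let $H$ be the
function in~\eqref{eq:ast} for $T=\Phi(a)$. It vanishes outside the
closed set $\src^{-1}(\supp(u))$. For $\src(g)\in\trg(E)$, formulas
\eqref{eq:unit}, \eqref{eq:assoc} and \eqref{eq:inv} give
\[ H(g)=u[F\circ\Lt_g\circ\Rt_E](1_{\src(g)})=u[F\circ\Rt_E](g). \]
For $x\in\trg(E'E)$ we therefore obtain from \eqref{eq:unit},
Proposition~\ref{prop:right} and \eqref{eq:prod} that
\begin{align*}
 \Phi(a')(H)(x)
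 &=u'\big[u[F\circ\Rt_E]\circ\Rt_{E'}\big](1_x)\\
 &=\big(u'\,\Ad_{E'}(u)\big)[F\circ\Rt_{E'E}](1_x)
  =\Phi(a'a)(F)(x).
\end{align*}
For any other $x$ both ends are zero, since either $x\notin\trg(E')$ or
$H$ vanishes near $\beta_{E'}(x)$. Thus
$\Phi(a')\ast\Phi(a)=\Phi(a'a)$.

(ii) If $\sigma_a=0$, then $\Phi(a)=0$ by~\eqref{eq:Phi}. Conversely,
let $\Phi(a)=0$. By \eqref{eq:Phi} and \eqref{eq:inv},
\[ 0=\Phi(a)|_x=\sum_{h\in\GG(-,x)}(\Lt_h)_{\ast}\,\ev(\sigma_a(h)) \]
for every $x\in M$. The terms of this finite sum are supported at
distinct points $h$, so each of them vanishes:
\begin{equation}\label{eq:values}
 \ev(\sigma_a(h))=0\qquad\text{for all }h\in\GG.
\end{equation}

Write $a=\sum_i\langle u_i,E_i\rangle$ and put
$v_i=\Ad_{E_i}^{-1}(u_i)\in\Univ(\fg|_{\src(E_i)})$. Since $\sigma_a$
is linear in $a$,
\begin{equation}\label{eq:sigma}
 \sigma_a(h)=\sum_{i\,:\,h\in E_i}(v_i)_{\src(h)},
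\end{equation}
and the index $i$ contributes only if $h$ lies in the compact set
$K_i=\beta_{E_i}(\supp(u_i))$.

Fix $g\in\GG$ and let $I=\{i\,;\,g\in E_i\}$. The set
$\bigcup_{j\notin I}K_j$ is closed and does not contain $g$. Hence
$\src(g)$ has an open neighbourhood $V$ on which all the maps
$\alpha_{E_i}$, $i\in I$, are defined and avoid this set. Put
$v=\sum_{i\in I}v_i|_V$, so that $v_{\src(g)}=\sigma_a(g)$.

For $z\in V$, consider the finite set
$S_z=\{\alpha_{E_i}(z)\,;\,i\in I\}$. All its arrows have source $z$, so
it meets each $E_i$ with $i\in I$ exactly once, and it misses each $K_j$
with $j\notin I$. Summing \eqref{eq:sigma} over $S_z$ therefore gives
\begin{equation}\label{eq:sum}
 v_z=\sum_{h\in S_z}\sigma_a(h).
\end{equation}
By \eqref{eq:values} we get $\ev(v_z)=0$ for every $z\in V$, and
Proposition~\ref{prop:values} yields $\sigma_a(g)=v_{\src(g)}=0$.
\end{proof}

\begin{ex}
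(1) The size of $S_z$ can vary very irregularly. In the pair groupoid of
$\RR$, let $E_1$ be the unit bisection and let $E_2$ be the bisection
with $\tau_{E_2}(z)=z+\varphi(z)$, where $\varphi$ is smooth,
$|\varphi'|\leq 1/2$, and the zero set $Z$ of $\varphi$ is a Cantor set
containing $0$. Take $a=\langle u_1,E_1\rangle+\langle u_2,E_2\rangle$
and $g=1_0$. The sum in~\eqref{eq:sum} has the single term
$(v_1+v_2)_z$ for $z\in Z$, and the two terms $(v_1)_z$ and $(v_2)_z$
for $z\notin Z$. The total is the same in both cases, which is why the
proof need not distinguish them.

(2) The Hausdorff assumption makes the compact sets $K_j$ closed, and it
cannot be dropped. Let $\GG$ be the line with two origins $0_+$ and
$0_-$, seen as an \'etale bundle of groups over $\RR$, and let $E_\pm$
be the global bisection through $0_\pm$. Take
$a=\langle f,E_+\rangle-\langle f,E_-\rangle$, where $f\in\Cc(\RR)$ and
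$f(0)\neq0$. A smooth function on $\GG$ has the same value at both
origins, so the sum~\eqref{eq:Phi} is always zero. However,
$\sigma_a(0_+)$ is the nonzero germ of $f$ at $0$.
\end{ex}

\end{document}
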